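\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sinc}{\operatorname{sinc}}
\title{Exactly Maximal CP Asymmetry\\ in Neutrino Oscillations in Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kimura and Takamura showed that the CP asymmetry in vacuum is $100\%$ when the unitarity triangle is similar to a triangle built from the oscillation phases. Similarity puts two conditions on the single variable $L/E$, so for generic masses it never occurs. We prove that in matter the maximum is attained exactly.
(i) In uniform matter we classify all zeros of the $\nu_e$-$\nu_\mu$ transition probabilities by integer labels, and show that every label occurs.
(ii) For the measured parameters, either mass ordering, every CP-violating phase and every spherical Earth whose density does not decrease with depth, there are a baseline and an energy at which the CP and T asymmetries are both exactly $100\%$. This point lies in the first atmospheric oscillation period.
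(iii) For arbitrary density profiles, any appearance channel and any number of neutrinos with generic parameters, exactly $100\%$ CP asymmetry occurs on a dense set of baselines. For three generations we obtain the asymptotic number of such points.
\end{abstract}

\section{Introduction}

Oscillation experiments have determined the three lepton mixing angles and the sizes of the two mass splittings, while the CP phase $\delta$ remains poorly known \cite{NuFit}. Long baseline experiments study $\delta$ through the asymmetry
\begin{equation}
A_{CP}=\frac{P(\nu_\alpha\to\nu_\beta)-P(\bar\nu_\alpha\to\bar\nu_\beta)}
{P(\nu_\alpha\to\nu_\beta)+P(\bar\nu_\alpha\to\bar\nu_\beta)} .
\end{equation}
The T asymmetry $A_T$ compares $\alpha\to\beta$ with $\beta\to\alpha$ in the same way. An asymmetry is $100\%$ when one probability vanishes and the other does not.

Kimura and Takamura \cite{KT} found that $|A_{CP}|=1$ in vacuum if and only if the unitarity triangle is similar to their oscillation triangle. They used this to estimate the ratio of baseline $L$ to energy $E$ that gives nearly maximal asymmetry, and left the matter effect open. The unitarity triangle in uniform matter was later obtained exactly \cite{KTY,ZX}, and He and Xu \cite{HX} represented the amplitude as the gap that opens when its sides rotate.

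For the Earth, Akhmedov, Maltoni and Smirnov \cite{AMS1} showed that the zeros of the two-flavor probability form lines, and noted that the solar splitting lifts this degeneracy. They also mapped the lines on which the solar or the atmospheric amplitude approximately vanishes, and the lines of given interference phase \cite{AMS2}. In the usual lowest order formula these two amplitudes can cancel; see the review \cite{NPV}. Recent papers discuss nodal points in energy scans \cite{Raz}, and winding numbers of a response function related to the survival amplitude \cite{GX}. We know of no earlier proof that the full three-generation appearance probability must vanish somewhere in the Earth while its CP conjugate does not.

In this work we give such a proof, and we classify and count the zeros. Matter makes $L$ and $E$ separate variables, so that two conditions can be met at once. For non-uniform matter we use the standard fact that a zero enclosed by a nonzero winding number cannot be removed, as for wave dislocations \cite{NB}.

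\section{Neutrino Oscillations in Matter}

In this section we fix the notation. Let $U$ be the MNS matrix, $M=U\,{\rm diag}(m_i^2)\,U^\dagger$ with distinct masses, $\Pi={\rm diag}(1,0,0)$ and $V=\sqrt2G_FN_e$. We assume that the Jarlskog factor
$J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$ is nonzero. Write the position as $x=L(1+s)/2$ with $-1\le s\le1$, and put
\begin{equation}
t=\frac{L}{4E},\qquad u(s)=\int_{L/2}^{x}V\,dx',\qquad Y=\frac12\int_0^LV\,dx .
\end{equation}
The evolution equation is
\begin{equation}
i\,\frac{d\nu}{ds}=\bigl[\,tM+u'(s)\Pi\,\bigr]\nu , \label{evol}
\end{equation}
and $P(\nu_\alpha\to\nu_\beta)=|S_{\beta\alpha}|^2$, where $S=S(1,-1)$ is the evolution matrix. Antineutrinos have $M^*$ and $-V$. By complex conjugation, their probabilities follow from (\ref{evol}) with $t\to-t$.

When the density is not uniform, we consider a family of paths along which $Y$ increases strictly with $L$, and we label the paths by $Y$. We assume that $u'$ depends continuously on $Y$ in the norm of $L^1[-1,1]$. This allows density jumps and makes $S$ continuous in $(t,Y)$.

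In the propagation basis \cite{AMS2}, $M$ is real and independent of $\theta_{23}$ and $\delta$. Up to a multiple of the identity it is
\begin{equation}
\Delta m^2_{ee}\begin{pmatrix}
s_{13}^2&\rho s_{12}c_{12}c_{13}&s_{13}c_{13}\\
\rho s_{12}c_{12}c_{13}&\rho\cos2\theta_{12}&-\rho s_{12}c_{12}s_{13}\\
s_{13}c_{13}&-\rho s_{12}c_{12}s_{13}&c_{13}^2
\end{pmatrix}, \label{Mprop}
\end{equation}
where $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$ and $\rho=\Delta m^2_{21}/\Delta m^2_{ee}$. If $\hat S$ is the evolution matrix in this basis, then
\begin{equation}
S_{e\mu}=c_{23}\hat S_{e2}+s_{23}e^{-i\delta}\hat S_{e3}. \label{split}
\end{equation}
For a symmetric profile $\hat S$ is a symmetric matrix, so exchanging $\mu\to e$ with $e\to\mu$ amounts to $\delta\to-\delta$.

\section{CP Asymmetry and Two Triangles in Uniform Matter}

In this section we find all zeros in uniform matter. Here $S=\exp[-2it(M+a\Pi)]$ with $a=2EV$. If $a$ and $t$ take both signs, the single function $|S_{e\mu}(a,t)|^2$ describes four channels:
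\begin{center}
\begin{tabular}{c|cc}
 &$t>0$&$t<0$\\ \hline
$a>0$&$\nu_\mu\to\nu_e$&$\nu_e\to\nu_\mu$\\
$a<0$&$\bar\nu_e\to\bar\nu_\mu$&$\bar\nu_\mu\to\bar\nu_e$
\end{tabular}
\end{center}
Let $\lambda_1<\lambda_2<\lambda_3$ be the eigenvalues of $M+a\Pi$, and let $\lambda_{ij}=\lambda_i-\lambda_j$. Mark them on the real axis of the complex plane, together with the point
\begin{equation}
w=M_{\tau\tau}-\frac{M_{e\tau}M_{\tau\mu}}{M_{e\mu}}, \label{w}
\end{equation}
which depends on neither energy nor density. Let $\psi_3$ and $\psi_1$ be the angles subtended at $w$ by $[\lambda_1,\lambda_2]$ and $[\lambda_2,\lambda_3]$. A {\em label} is a triple of integers $(m,n,\sigma)$ with either $\sigma=1$ and $m,n\ge0$, or $\sigma\in\{0,-1\}$ and $m,n\ge1$. For each label define
\begin{equation}
F(a)=\frac{m\pi+\sigma\psi_3}{\lambda_{21}}-\frac{n\pi+\sigma\psi_1}{\lambda_{32}} . \label{F}
\end{equation}

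\medskip
\noindent{\bf Result 1.} {\em
\begin{enumerate}
\item[(a)] For $t\ne0$, $S_{e\mu}$ vanishes if and only if
\begin{equation}
|t|\lambda_{21}=m\pi+\sigma\psi_3,\qquad |t|\lambda_{32}=n\pi+\sigma\psi_1 \label{zero}
\end{equation}
for a label with $\sigma=0$ or $\sigma=\sgn(Jt)$.
\item[(b)] Every label occurs: $F$ has a finite, odd number of real roots, counted with multiplicity. If $F(0)\ne0$, an odd number of them have the sign of $-F(0)$. The label $(0,0,1)$ has exactly one root.
\item[(c)] At every zero with $\sigma\neq0$ we have $|A_T|=1$. For fixed masses, $\theta_{12}$ and $\theta_{13}$, and almost every $(\theta_{23},\delta)$, we also have $|A_{CP}|=1$ at all these zeros.
\end{enumerate}}

The values $\sigma=\pm1$ are the two cases of similar triangles in \cite{KT}. In vacuum they require $F(0)=0$, which for given $U$ restricts the ratio of the mass splittings to a countable set. In matter no such tuning is needed.

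We first derive (a). The sides of the unitarity triangle in matter are given by Eq.~(39) of \cite{KTY}, which in our notation reads
\begin{equation}
z_i=\tilde U_{ei}\tilde U^*_{\mu i}
=\frac{M_{e\mu}\,(\lambda_i-w)}{\prod_{j\ne i}(\lambda_i-\lambda_j)} . \label{sides}
\end{equation}
The quantity $\Im(M_{e\mu}M_{\mu\tau}M_{\tau e})=J\Delta m^2_{21}\Delta m^2_{32}\Delta m^2_{31}$ does not change when $a\Pi$ is added \cite{NHS}. Hence the $\lambda_i$ are always distinct, and $\Im w$ has the sign of $J$. The denominators in (\ref{sides}) have signs $+,-,+$. Therefore the interior angles $|\arg(-z_2/z_1)|$ and $|\arg(-z_3/z_2)|$ of the triangle are $\psi_3$ and $\psi_1$.

The amplitude $S_{e\mu}=\sum_iz_ie^{-2it\lambda_i}$ vanishes when the rotated sides close again. Three lengths fix a triangle up to rotation and reflection. So either $z_ie^{-2it\lambda_i}=cz_i$ for all $i$, or $z_ie^{-2it\lambda_i}=cz_i^*$ for all $i$, with a common phase $c$. The first case is (\ref{zero}) with $\sigma=0$. The second says that the three numbers $t\lambda_i-\arg(\lambda_i-w)$ agree modulo $\pi$. Since $\arg(\lambda-w)$ increases with $\lambda$ for $J>0$ and decreases for $J<0$, this is (\ref{zero}) with $\sigma=\sgn(Jt)$.

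Next we derive (b). The $\mu\tau$ block of $M$ has two distinct eigenvalues, because $M_{\mu\tau}\ne0$. As $a\to+\infty$, $\lambda_1$ and $\lambda_2$ tend to them and $\lambda_3\to\infty$, so $F$ has a positive limit. As $a\to-\infty$, $\lambda_2$ and $\lambda_3$ tend to them and $\lambda_1\to-\infty$, so $F$ has a negative limit. Since $F$ is real analytic, the statements on finiteness and parity follow.

For the label $(0,0,1)$, take a root of $F$ and the corresponding $|t|$. The function
\[
h(\lambda)=\arctan\frac{\lambda-\Re w}{|\Im w|}-|t|\lambda
\]
has the same value at the three $\lambda_i$. Its derivative is a Lorentzian minus a constant. By Rolle's theorem the numbers $h_i=h'(\lambda_i)$ have signs $-,+,-$. With $\dot\lambda_i=d\lambda_i/da=|\tilde U_{ei}|^2>0$ we get
\[
F'=\frac{h_2\dot\lambda_2-h_1\dot\lambda_1}{\lambda_{21}}
+\frac{h_2\dot\lambda_2-h_3\dot\lambda_3}{\lambda_{32}}>0 .
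\]
Thus $F$ crosses zero upward at every root, and there is only one root.

Finally we derive (c). Let $(a,t)$ be a zero with $\sigma\ne0$. By (a), the T-conjugate point $(a,-t)$ could be a zero only if $\psi_1=\psi_3=\pi/2$, which is impossible in a triangle. Hence $|A_T|=1$. In particular $|S_{ee}|<1$, so $(\hat S_{e2},\hat S_{e3})\neq(0,0)$, and (\ref{split}) gives
\begin{equation}
\hat S_{e2}/\hat S_{e3}=-e^{-i\delta}\tan\theta_{23}. \label{ratio}
\end{equation}
If the CP-conjugate point $(-a,-t)$ is also a zero, then
\[
\hat S_{e2}(a,t)\hat S_{e3}(-a,-t)-\hat S_{e3}(a,t)\hat S_{e2}(-a,-t)=0 .
\]
The left side is real analytic and independent of $(\theta_{23},\delta)$. At $a=0$ it equals $2i\Im(\hat S_{e2}\hat S_{e3}^*)$, which is proportional to the CP-odd part of the vacuum probability and is not identically zero. Its zeros therefore have measure zero in the $(a,t)$ plane. The left side of (\ref{ratio}) is a smooth map into the Riemann sphere wherever it is defined, so it takes this set to a set of measure zero. This proves (c).

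\section{CP Asymmetry in the Earth}

In this section we show that exactly maximal asymmetry occurs in a non-uniform Earth. We assume that paths with all values $0<Y\le\pi$ are available, and we include $Y=0$ as the vacuum limit. In the Earth, $Y=\pi$ is reached near the magic baseline, $L\simeq7500$ km \cite{HW}. On each path we assume that $V$ is nonnegative and symmetric, and that
\begin{equation}
u(s)\ge Ys\qquad(0\le s\le1). \label{earth}
\end{equation}
This says that every centered part of the path is on average at least as dense as the whole path. It holds for the chords of any sphere whose electron density does not decrease with depth, with any number of layers. For the parameters we assume
\begin{equation}
\begin{gathered}
0<|\rho|\le0.033,\qquad 0.28\le s_{12}^2\le0.34,\\
0.020\le s_{13}^2\le0.024,\qquad 0.43\le s_{23}^2\le0.60 .
\end{gathered}\label{box}
\end{equation}
These ranges contain the best fit values for both orderings \cite{NuFit}.

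We use the variable $\Delta=g|\Delta m^2_{ee}|L/4E$ and a phase $\delta'$. The constants $g$ and $\delta'$ are defined after the result. They satisfy $0.96<g<1$, $|\delta'-\delta|<0.006$ and $\sgn\sin\delta'=\sgn\sin\delta$. Let $\Delta_0\in(0,\pi)$ be congruent modulo $\pi$ to $\delta'$ for the direction $\mu\to e$, and to $-\delta'$ for the direction $e\to\mu$. At least one direction has $\Delta_0\le\pi/2$.

\medskip
\noindent{\bf Result 2.} {\em In each direction with $\Delta_0\le1.7$ there is a point $(L,E)$ with
\begin{equation}
|\Delta-\Delta_0|<0.3,\qquad 0<Y<\pi-0.56\,\Delta, \label{loc}
\end{equation}
at which the antineutrino probability (normal ordering) or the neutrino probability (inverted ordering) is exactly zero. Its CP conjugate and its T conjugate are both nonzero there. Thus $|A_{CP}|=|A_T|=1$.}

\subsection*{The amplitude}

We diagonalize the lower block of (\ref{Mprop}) by a rotation through a small angle $\chi$, and denote its eigenvalue gap by $g$:
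\[
\tan2\chi=\frac{2\rho s_{12}c_{12}s_{13}}{c_{13}^2-\rho\cos2\theta_{12}},\qquad
g=\frac{c_{13}^2-\rho\cos2\theta_{12}}{\cos2\chi}.
\]
Up to a multiple of the identity, $M$ becomes $g\Delta m^2_{ee}K$, where
\[
K=\begin{pmatrix}\epsilon_0&\epsilon_2&\epsilon_3\\ \epsilon_2&0&0\\ \epsilon_3&0&1\end{pmatrix},\qquad
\begin{aligned}
g\epsilon_0&=s_{13}^2-\rho\cos2\theta_{12}+\rho s_{12}c_{12}s_{13}\tan\chi,\\
g\epsilon_2&=c_{13}(\rho s_{12}c_{12}\cos\chi+s_{13}\sin\chi),\\
g\epsilon_3&=c_{13}(s_{13}\cos\chi-\rho s_{12}c_{12}\sin\chi).
\end{aligned}
\]
The state $\nu_\mu$ has components
\[
v_2=c_{23}\cos\chi+s_{23}e^{-i\delta}\sin\chi,\qquad
v_3=s_{23}e^{-i\delta}\cos\chi-c_{23}\sin\chi .
\]
We define $\delta'=\arg(v_2/v_3)$ and $\kappa=(\epsilon_2/\epsilon_3)|v_2/v_3|$. Note that $\Im(v_2v_3^*)=s_{23}c_{23}\sin\delta$. The ranges (\ref{box}) give $|\rho|s_{12}c_{12}<0.01564$, $g>0.9614$ and $|\chi|<0.00253$. The stated bound on $\delta'-\delta$ follows, as do
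\begin{equation}
\begin{gathered}
0<\epsilon_0<0.04,\qquad \epsilon^2\equiv\epsilon_2^2+\epsilon_3^2<0.02562,\qquad
|\epsilon_2/\epsilon_3|<0.114,\\
|v_2/v_3|<1.17,\qquad |v_3/v_2|<1.24,\qquad 0<|\kappa|<0.135 .
\end{gathered}\label{consts}
\end{equation}

The beam named in Result 2 evolves with $\Delta K-u'\Pi$, and its muon state is $v^*$. For inverted ordering this is seen after complex conjugation. We remove the diagonal of the Hamiltonian by passing to the interaction picture based at $s=0$. What remains is a Hermitian matrix $W$ whose only entries above the diagonal are
\[
W_{ej}=\Delta\epsilon_je^{-i\Theta_j},\qquad
\Theta_2=u-\epsilon_0\Delta s,\qquad \Theta_3=\Theta_2+\Delta s .
\]
The $\Theta_j$ are odd in $s$. We write the elements of the evolution matrix $T$ of $W$ as
\[
T_{ej}=-2i\Delta\epsilon_j(C_j+r_j),\qquad C_j=\int_0^1\cos\Theta_j\,ds ,
\]
so that $C_j$ is the first order term and $r_j$ contains all higher orders. The $\mu\to e$ probability is exactly $4\Delta^2\epsilon_3^2|v_3|^2|G|^2$, with
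\begin{equation}
G=C_3+r_3+\kappa e^{i(\Delta-\delta')}(C_2+r_2). \label{G}
\end{equation}
T conjugation is $\delta'\to-\delta'$, and CP conjugation is $(u,\delta')\to(-u,-\delta')$. It therefore suffices to treat $\mu\to e$. We work in the region
\begin{equation}
0<\Delta\le2,\qquad 0\le Y\le Y_+\equiv\pi-(0.6-\epsilon_0)\Delta . \label{region}
\end{equation}

We need two bounds on the remainders. The terms of order $0$ and $2$ do not contribute to $T_{ej}$. The exact remainder after second order is, up to a phase, the integral of $T(1,s_1)W(s_1)W(s_2)W(s_3)$ over $1>s_1>s_2>s_3>-1$, a region of volume $4/3$. Now $\|W\|=\Delta\epsilon$, and column $j$ of $W$ has norm $\Delta|\epsilon_j|$. Hence
\begin{equation}
|r_j|\le\tfrac23\epsilon^2\Delta^2\le r\equiv0.0171\,\Delta^2 . \label{rem}
\end{equation}
This also holds for the CP-conjugate beam.

If $\epsilon_2$ is set to zero, the $e3$ block of $T$ lies in $SU(2)$. It is symmetric because $W(-s)=W(s)^T$. Then $T_{e3}$ is imaginary and $r_3$ is real. So only the terms of the Dyson series that contain $\epsilon_2$ contribute to $\Im r_3$, and (\ref{consts}) gives
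\begin{equation}
|\Im r_3|\le\sum_{k\ge1}\frac{(2\Delta)^{2k}(\epsilon^{2k}-\epsilon_3^{2k})}{(2k+1)!}
\le1.05\,\frac{\epsilon_2^2}{\epsilon_3^2}\,r\le0.15\,|\kappa|\,r . \label{imrem}
\end{equation}

\subsection*{A bound that holds for all profiles}

We claim that throughout (\ref{region})
\begin{equation}
C_2-C_3=2\int_0^1\sin\frac{\Delta s}{2}\,\sin(u+\eta s)\,ds\ \ge\ 6r ,
\qquad \eta\equiv(\tfrac12-\epsilon_0)\Delta . \label{B}
\end{equation}
By (\ref{earth}), $u+\eta s$ lies between $(Y+\eta)s$ and $Y+\eta s$, and both numbers lie in $[0,\pi]$. Therefore
\[
\sin(u+\eta s)\ge\min\{\sin[(Y+\eta)s],\ \sin(Y+\eta s)\}.
\]
The right side is concave in $Y$. So is its integral against $\sin(\Delta s/2)$, and it is enough to bound that integral at $Y=0$ and $Y=Y_+$. At these two values the right side is at least
\[
\sin(0.46\Delta s)\qquad\hbox{and}\qquad
\sin\bigl[\Delta\min(1.47s,\ 0.56-0.46s)\bigr],
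\]
respectively. We apply $\sin\Delta x\ge(\Delta/2)\sin2x$, valid for $0\le x\le\pi/2$, to both factors of the integrand. This shows that $C_2-C_3$ is at least $\Delta^2/4$ times the smaller of the elementary integrals
\begin{align*}
2\int_0^1\sin s\,\sin(0.92s)\,ds&=0.509\ldots,\\
2\int_0^1\sin s\,\sin\bigl[\min(2.94s,\ 1.12-0.92s)\bigr]ds&=0.419\ldots .
\end{align*}
Since $0.419/4>6\times0.0171$, (\ref{B}) follows.

Where $\Re G=0$, Eqs.~(\ref{G}) and (\ref{rem}) give $|C_3|\le0.135|C_2|+1.135r$. Together with (\ref{B}) this forces $C_2>0$, and then
\begin{equation}
\Re G=0\quad\Longrightarrow\quad C_2\ge\frac{C_2-C_3}{1.135}-r\ge4.2\,r . \label{C2}
\end{equation}

\subsection*{The winding number}

We follow $G$ around the boundary of the region $\Delta_-\le\Delta\le\Delta_+$, $0\le Y\le Y_+$. Here $\Delta_+=\Delta_0+0.3$. We take $\Delta_-=\Delta_0-0.3$ if this is positive, and a sufficiently small positive number otherwise. We write $\sinc x=(\sin x)/x$.

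\begin{description}
\item[Lower edge.] For $Y=0$ we have $C_3=\sinc[(1-\epsilon_0)\Delta]>0.45$ and $|C_2|\le1$. Hence $\Re G>0.45-0.135-1.135r>0$.

\item[Upper edge.] For $Y=Y_+$ put $Z=\pi+0.4\Delta$. Then $Zs\le\Theta_3\le Z-0.96\Delta(1-s)$, and
\[
\cos\Theta_3\le\cos\bigl[\min(Zs,\pi)\bigr]+\tfrac12\bigl[\max(\Theta_3-\pi,0)\bigr]^2 .
\]
Integration gives
\[
C_3\le-\frac{0.4\Delta}{Z}+\frac{(0.4\Delta)^3}{6\times0.96\Delta}\le-0.079\,\Delta .
\]
Also $(\pi-0.6\Delta)s\le\Theta_2\le\pi$. With $\sin x\le4x(\pi-x)/\pi^2$ on $[0,\pi]$, this gives $C_2\le\sinc(\pi-0.6\Delta)\le0.244\Delta$. Since $C_2\ge C_3$, we obtain $|C_2|\le3.1|C_3|$. Therefore
\[
\Re G\le-(1-0.135\times3.1)\,0.079\Delta+1.135r\le(-0.045+0.039)\Delta<0 .
\]

\item[Side edges.] Write $\kappa e^{i(\Delta-\delta')}=\kappa'e^{i(\Delta-\Delta_0)}$ with $\kappa'=\pm\kappa$. By (\ref{rem}) and (\ref{imrem}),
\begin{equation}
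\bigl|\Im G/\kappa'-C_2\sin(\Delta-\Delta_0)\bigr|\le1.15\,r . \label{ImG}
\end{equation}
We have $4.2\sin0.3>1.24$. By (\ref{C2}), on the edges $\Delta=\Delta_0\pm0.3$ the sign of $\Im G/\kappa'$ is $\pm$ wherever $\Re G=0$.

If $\Delta_0\le0.3$, we need the negative sign for small $\Delta$. By (\ref{ImG}) it suffices to show that $C_2/r\to\infty$ along any sequence of points with $\Re G=0$ and $\Delta\to0$. By compactness we may assume that $Y$ converges, so that $u$ converges uniformly to a continuous function $u_*$. Both $C_j$ tend to $\int_0^1\cos u_*\,ds$, and $\Re G=0$ forces this integral to vanish. Since $u_*(0)=0$ and $0\le u_*\le\pi$ on $[0,1]$, it follows that
\[
(C_2-C_3)/\Delta\to\int_0^1s\sin u_*\,ds>0 .
\]
The first inequality in (\ref{C2}) now gives $C_2/r\to\infty$.
\end{description}

Thus $G$ lies in the right half plane on the lower edge and in the left half plane on the upper edge. On one side edge it meets the imaginary axis only above the origin, and on the other only below. Its winding number is $\pm1$, so $G$ vanishes at an interior point. This point satisfies (\ref{loc}).

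\subsection*{The conjugate channels}

At the zero, the T conjugate of $G$ equals $2i\kappa e^{i\Delta}(C_2+r_2)\sin\delta'$. It is nonzero by (\ref{rem}) and (\ref{C2}).

For the CP conjugate $\bar G$, put $b=\epsilon_0\Delta$, $b'=\Delta-b$ and
\[
X(q)=\int_0^1\cos u\cos qs\,ds,\qquad I(q)=\int_0^1\sin u\sin qs\,ds .
\]
Then
\[
C_2=X(b)+I(b),\qquad \bar C_2=X(b)-I(b),\qquad \bar C_3=X(b')+I(b').
\]
We have $I(b')\ge2I(b)\ge0$, because $\sin b's\ge0.45\,b's\ge2bs$. The functions $\cos u$ and $\cos b's/\cos bs$ are both nonincreasing on $[0,1]$. Chebyshev's integral inequality with weight $\cos bs$ therefore gives
\[
X(b')\ge\gamma X(b),\qquad \gamma=\sinc b'/\sinc b\in[0.45,1].
\]
Hence $\bar C_3\ge0.45\,C_2+I(b)$, while $|\bar C_2|\le C_2+2I(b)$. By (\ref{rem}) and (\ref{C2}),
\[
\Re\bar G\ge(0.45-0.135)\,C_2-1.135\,r\ge0.18\,r>0 .
\]
This completes the proof of Result 2.

\section{CP Asymmetry for Arbitrary Profiles}

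In this section we drop the symmetry of the profile, the condition (\ref{earth}) and the ranges (\ref{box}). We allow $N\ge3$ neutrinos, any $\alpha\ne\beta$ and any fixed Hermitian matrix $\Pi$ in (\ref{evol}). This includes sterile neutrinos and non-standard interactions in matter of fixed composition. Let $Y$ range over any interval $[Y_1,Y_2]$ with $Y_1<Y_2$, and put
\[
z_i=U_{\beta i}U^*_{\alpha i},\qquad p_i=(U^\dagger\Pi U)_{ii}.
\]
We make two generic assumptions: the $\Delta m^2_{j1}$, $j=2,\dots,N$, are linearly independent over the rationals, and
\begin{equation}
\Im\Bigl[\Bigl(\sum_im_i^2z_i\Bigr)^{\!*}\sum_jp_jz_j\Bigr]\ne0 . \label{nondeg}
\end{equation}
For $N=3$ the left side is $\pm JD$, where
\[
D=\Delta m^2_{21}(p_3-p_1)-\Delta m^2_{31}(p_2-p_1).
\]
In ordinary matter $p_i=|U_{ei}|^2$ and $|D|\simeq10^{-3}\,{\rm eV}^2$, so (\ref{nondeg}) holds whenever $J\ne0$.

\medskip
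\noindent{\bf Result 3.} {\em
\begin{enumerate}
\item[(a)] The paths on which $A_{CP}=-1$ at some energy are dense in $[Y_1,Y_2]$.
\item[(b)] Let $N=3$, and let $Y\mapsto u'$ be continuously differentiable in $L^1$. For any sufficiently large fixed $t_0$, the number of points with $A_{CP}=-1$ and $t_0\le L/4E\le t_1$ is
\begin{equation}
\frac{2|D|}{\pi^2}\,(Y_2-Y_1)\,t_1+o(t_1)\qquad(t_1\to\infty). \label{count}
\end{equation}
\end{enumerate}
Both statements also hold for $A_{CP}=+1$.}

\medskip
The extra assumption in (b) holds, for example, when the profile has any fixed integrable shape. The leading count depends on the matter only through the range of column densities.

We first find the limit $|t|\to\infty$. The underlying idea, that at low energy matter mainly shifts the phases, is well known \cite{IKSW}. In the mass basis we pass to the interaction picture of the diagonal part of (\ref{evol}). The remaining entries are
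\[
W_{jk}=(U^\dagger\Pi U)_{jk}\,u'e^{i(p_j-p_k)u}\,e^{i\Delta m^2_{jk}ts}\qquad(j\ne k).
\]
The Riemann--Lebesgue lemma is uniform on compact subsets of $L^1$, so $\Omega(s)=\int_{-1}^sW$ tends to zero uniformly in $s$ and $Y$. Integrating $T'=-i\Omega'T$ by parts gives
\[
\|T(s,-1)-1\|\le\sup\|\Omega\|\Bigl(1+\int_{-1}^1\|W\|\,ds\Bigr)\to0 .
\]
Thus $S(s,s')$ approaches the diagonal evolution uniformly, and
\begin{equation}
S_{\beta\alpha}(t,Y)=f(t,Y)+o(1),\qquad f(t,Y)=\sum_iz_ie^{-2i(m_i^2t+p_iY)} . \label{limit}
\end{equation}
Under the assumption in (b), Eq.~(\ref{limit}) also holds for first derivatives. To see this, insert the diagonal evolution into
\begin{align*}
\partial_tS&=-i\int_{-1}^1S(1,s)\,M\,S(s,-1)\,ds,\\
\partial_YS&=-i\int_{-1}^1(\partial_Yu')\,S(1,s)\,\Pi\,S(s,-1)\,ds .
\end{align*}
The off-diagonal part of $\Pi$ again drops out, and $\int_{-1}^1\partial_Yu'\,ds=2$.

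To derive (a), note that $f(0,0)=0$, and that this zero has nonzero Jacobian by (\ref{nondeg}). The analytic function $\sum_iz_ie^{-4ip_iY}$ has nonzero derivative at $Y=0$, so it has finitely many zeros in $[Y_1,Y_2]$. Let $Y_0$ be any other interior point. By Kronecker's theorem there is a sequence $t_k\to\infty$ along which all differences of the phases $m_i^2t_k+p_iY_0$ tend to zero modulo $\pi$.

Up to a constant phase, $S_{\beta\alpha}(t_k+t,Y_0+y)$ then tends uniformly to $f(t,y)$ near the origin. Its winding number on any small circle is eventually $\pm1$, so it has zeros with $(t,y)\to(0,0)$. At these zeros the modulus of the antineutrino amplitude tends to $|\sum_iz_ie^{-4ip_iY_0}|\ne0$. This proves (a).

To derive (b), use the variables $\phi_j=\Delta m^2_{j1}t+(p_j-p_1)Y$ for $j=2,3$. As in Section 3, the zeros of $f$ form two lattices,
\[
(\phi_2,\phi_3)=(\phi_2^0+m\pi,\ \phi_3^0+n\pi),\qquad m,n\in\mathbb Z,
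\]
one for the triangle and one for its mirror image. The Jacobian of $f$ at each zero is $\pm4JD$. By periodicity, $|f|$ is bounded below away from the zeros. Since (\ref{limit}) holds with first derivatives, for large $t$ the exact amplitude has precisely one zero near each lattice point, at distance $o(1)$, and no others. The only exceptions are points within $o(1)$ of $Y_1$ or $Y_2$.

On each lattice
\[
Y=(\Delta m^2_{21}\phi_3-\Delta m^2_{31}\phi_2)/D,\qquad t=m\pi/\Delta m^2_{21}+O(1),
\]
where the second formula applies for $Y\in[Y_1,Y_2]$. At fixed $m$, the values of $Y$ form a progression of step $\pi\Delta m^2_{21}/|D|$. When $m$ increases by one, the progression shifts by an irrational multiple of its step. By Weyl's equidistribution theorem, each lattice contributes $|D|(Y_2-Y_1)t_1/\pi^2+o(t_1)$ points.

At a lattice point the limiting antineutrino amplitude has modulus
\[
|f(-t,Y)|=\Bigl|\sum_i\omega_iz_ie^{-4ip_iY}\Bigr| ,
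\]
where $\omega_i=1$ on one lattice and $\omega_i=z_i/z_i^*$ on the other. Since $D\ne0$, one of the $p_i$ differs from the other two. Each sum therefore has finitely many zeros in $[Y_1,Y_2]$. By equidistribution, small neighborhoods of these values and of $Y_1,Y_2$ contain an arbitrarily small fraction of the lattice points. This proves (\ref{count}). The same arguments with $t\to-\infty$ give $A_{CP}=+1$.

\section{Estimation of Baselines and Energies}

In this section we illustrate Result 1. We take normal ordering with
\begin{gather*}
\Delta m^2_{31}=2.5\times10^{-3}\,{\rm eV}^2,\qquad \Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2,\\
s_{12}^2=0.3,\qquad s_{13}^2=0.022,\qquad s_{23}^2=0.5,\qquad \delta=-\pi/2 .
\end{gather*}
We also take $|a|=2.5\times10^{-4}\,{\rm eV}^2\,(E/{\rm GeV})$, which corresponds to about $3.3\ {\rm g/cm^3}$. The numbers below are rounded hand evaluations of the formulas in Section 3, and no proof depends on them.

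We set $m_1=0$ and use units in which $\Delta m^2_{31}=1$. Then $w=0.0297-0.0908\,i$, and the eigenvalues solve
\[
\lambda(\lambda-0.03)(\lambda-1)=a\,(\lambda-0.0210)(\lambda-0.9782).
\]
The vacuum triangle has $\psi_3=0.320$ and $\psi_1=1.474$. For the labels $(0,n,1)$, we find $F(0)>0$ exactly when $n\le2$. These three labels therefore have roots with $a<0$. Since $J<0$, they have $t<0$, so they are zeros of $P(\bar\nu_\mu\to\bar\nu_e)$. They are listed in Table 1. At each of them $A_{CP}=+1$, and the neutrino probability is between $5\%$ and $12\%$.

\begin{table}[h]
\centering
\small
\begin{tabular}{cccccccc}
\hline\hline
$n$&$a$&$(\lambda_1,\lambda_2,\lambda_3)$&$(\psi_3,\psi_1)$&$|t|$&$E$ (GeV)&$L$ (km)&$P(\nu_\mu\to\nu_e)$\\
\hline
0&$-0.845$&$(-0.826,0.021,0.990)$&$(1.37,1.57)$&1.62&8.4&4300&0.12\\
1&$-0.223$&$(-0.211,0.022,0.996)$&$(1.12,1.56)$&4.83&2.2&3400&0.054\\
2&$-0.082$&$(-0.074,0.023,0.998)$&$(0.78,1.55)$&8.03&0.82&2100&0.11\\
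\hline\hline
\end{tabular}
\caption{Three zeros of $P(\bar\nu_\mu\to\bar\nu_e)$ in uniform matter.}
\end{table}

The first row has $\Delta\simeq1.55$ and $Y\simeq1.37$. It lies inside the region (\ref{loc}) for $\Delta_0=\pi/2$. By Result 2, this region still contains a point with $A_{CP}=+1$ when the uniform medium is replaced by any Earth model of Section 4.

\section{Summary and Discussions}

We have shown that the maximal CP asymmetry, which is generically only approached in vacuum, is attained in matter. Our results are as follows.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item In uniform matter the angles of the unitarity triangle are the angles subtended by the eigenvalues at the fixed point $w$. Eq.~(\ref{zero}) gives all zeros of the $\nu_e$-$\nu_\mu$ probabilities, and every label occurs.

\item In a spherical Earth whose density does not decrease with depth, $|A_{CP}|=|A_T|=1$ at a point of the region (\ref{loc}). This holds for the parameters (\ref{box}), both orderings and every CP-violating phase, in at least one of the directions $\mu\to e$ and $e\to\mu$.

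\item For arbitrary profiles and any number of neutrinos with generic parameters, $|A_{CP}|=1$ on a dense set of baselines. For three generations the number of such points obeys (\ref{count}).
\end{enumerate}

The CP asymmetry in matter includes a part induced by the medium, so its size alone does not demonstrate intrinsic CP violation. The information on $\delta$ is in the position of the zero, through $\Delta_0$. The T asymmetry in (ii) is purely intrinsic, because the profile is symmetric.

Some questions remain. We have proved uniqueness only for the lowest label in uniform matter, and Result 2 asserts existence only. For the phases at which Result 2 applies only to $e\to\mu$, zeros in the direction $\mu\to e$ are supplied by Result 3, but without an explicit lower limit on the energy. Finally, our statements concern a sharp energy. The averaged probability around a zero is of second order in the energy resolution, but the resolution needed becomes finer as $L/E$ grows. The points of practical interest are therefore the lowest ones, such as those in Table 1.

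\end{document}
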